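# Quadratic vector fields with infinitely many attracting invariant tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an explicit family of quadratic vector fields on ℝ³, each with infinitely many attracting, normally hyperbolic invariant tori in a bounded region. For suitable coefficients, infinitely many of the tori are smooth quasi-periodic attractors. For every n ≥ 3 we also construct a quadratic vector field on ℝⁿ with infinitely many attracting, normally hyperbolic tori of codimension one. This settles the finiteness question in the Novaes–Pereira version of Hilbert's sixteenth problem for tori: the answer is negative in every dimension n ≥ 3 and every degree m ≥ 2. The proofs use no numerical computation.

## 1. Introduction

Capiński, Fleurantin and Mireles James [CFM] gave a computer-assisted method that certifies attracting invariant tori of explicit three-dimensional ODEs, one torus at a time. To describe the long-term behaviour of a system one would like to find all of them. Is the list finite when the vector field is polynomial?

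In the plane the corresponding objects are limit cycles. A planar polynomial field has finitely many [E, I], and a recent preprint [O] gives a bound depending only on the degree. In ℝ³ there is no such bound for limit cycles. Novaes and Pereira [NP1] therefore proposed to count invariant tori of codimension one, which separate the phase space as planar cycles do.

Let N(m) and N_h(m) be the suprema of the numbers of isolated and of normally hyperbolic invariant 2-tori, over vector fields of degree at most m on ℝ³. Let N_r^d(m) be the corresponding supremum for r-normally hyperbolic d-tori in ℝ^{d+1}. The question whether these numbers are finite is posed in [NP1, AGN, NP2].

### Previous results

- Arakaki, Gouveia and Novaes [AGN] proved N_h(2) ≥ 3, N_h(3) ≥ 5, N_h(4) ≥ 7 and N_h(5) ≥ 13.
- Novaes and Pereira obtained lower bounds of order m³ for N_h(m) [NP1] and of order m^{d+1} for N_r^d(m) [NP2]. Applied to Lundberg's planar examples [L], their construction gives order m⁴ for N_h(m).
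- In codimension at least two, the number of tori is unbounded in a fixed degree that grows exponentially with the dimension of the torus [NP2]. Codimension one is left open there.
- Gonchenko, Sten'kin and Shilnikov [GSS] found Newhouse regions of smooth three-dimensional flows in which flows with infinitely many stable tori are dense. This does not supply examples of a fixed polynomial degree.

### New results

Let K be a compact connected C¹ submanifold invariant under a smooth flow or diffeomorphism φᵗ. We call K **r-attracting** if there are constants C > 0, α ≥ 0 and β > rα such that

- Dφᵗ has norm at most Ce^{α|t|} on TK for all t;
- the induced map on the normal (quotient) bundle has norm at most Ce^{−βt} for t ≥ 0.

This is attracting *absolute* r-normal hyperbolicity, the notion used in [NP2]. For r ≥ 1, such a manifold is Cʳ, is isolated, and attracts a neighbourhood.

Consider the quadratic system

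$$
\begin{aligned}
\dot x&=xz+\varepsilon\,(-y+xz+xy),\\
\dot y&=yz+\varepsilon\,(3x-xz-yz+\mu x^2+\nu xy),\\
\dot z&=\tfrac12(1-z^2)-x+\tfrac{\varepsilon}{2}\,(yz-x).
\end{aligned}\tag{1}
$$

**Theorem 1.** *Let μ = 0 and ν = 5/2. For every r ≥ 1 and all sufficiently small ε > 0, system (1) has infinitely many pairwise disjoint r-attracting 2-tori in a bounded region.*

**Theorem 2.** *For every n ≥ 3 and r ≥ 1, some quadratic vector field on ℝⁿ with rational coefficients has infinitely many pairwise disjoint r-attracting (n−1)-tori in a bounded region. In particular,*

$$N(m)=N_h(m)=N_r^d(m)=\infty\qquad(m\ge2,\ d\ge2,\ r\ge1).$$

An attracting torus may be resonant, so that typical orbits converge to periodic orbits on it. Finiteness also fails for tori on which every orbit is dense.

**Theorem 3.** *There is a segment J in the (μ,ν)-plane with the following property. For every sufficiently small ε > 0 and every (μ,ν) in a subset of J of positive length (depending on ε), system (1) has infinitely many disjoint, attracting, normally hyperbolic C^∞ tori in a bounded region, on each of which the flow is C^∞-conjugate to an irrational linear flow.*

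The dimension in Theorem 2 is optimal, by [E, I]. So is the degree. An affine field with an invariant torus has an equilibrium, namely the barycentre of an invariant measure, and dilating about it shows that the torus is not isolated.

By persistence, for each k there is a nonempty open set of quadratic fields with at least k attracting tori of codimension one. We do not claim that having infinitely many is generic, and we do not compute the threshold for ε.

### The mechanism

System (1) has an invariant line and an invariant parabolic cylinder. They meet at two saddle-foci and carry a heteroclinic cycle. An orbit at distance e^{−S} from the cycle spends time about S near each equilibrium. The real parts of the eigenvalues balance exactly. As a result, the magnified return map depends on S, asymptotically, only through two rotation angles.

These angles recur, so every robust attractor of a limiting return map is repeated at infinitely many scales. Their relative phase acts as a bifurcation parameter κ, although it is not a parameter of the vector field. We find a Hopf bifurcation in κ.

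The treatment of saddle passages is in the tradition of Shilnikov [S]. Oscillation in the logarithm of a small quantity was used for limit cycles by Bobieński and Żołądek [BZ]. Raising the dimension of a torus by averaging is the method of [NP1, NP2], where each step more than doubles the degree. Our version preserves degree two and is modelled on Nosé–Hoover chains [MKT].

## 2. Standard tools

We use the following facts, with r a positive integer.

**(A) Persistence** ([F]; [HPS, Theorem 4.1]). Let K be r-attracting for a smooth map or vector field. Then K has a neighbourhood 𝒰 such that every sufficiently Cʳ-small smooth perturbation has an r-attracting manifold containing all its compact invariant subsets of 𝒰. This manifold tends to K in Cʳ as the perturbation tends to zero.

**(B) Time changes and suspension.** A 2r-attracting manifold of a flow is r-attracting after the field is multiplied by a smooth positive function with max/min ≤ 2 on the manifold. Likewise, suppose K is 2r-attracting for a first-return map, with return times on K in an interval [T,2T]. Then the orbits through K form an r-attracting manifold. It is diffeomorphic to K×S¹ if the map on K is isotopic to the identity.

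The rate statements in (B) follow from the definition. The ratio β/α loses at most a factor of two, and differentiating the time contributes at most a factor 1+|t| to the tangential estimate.

Hyperbolic attracting equilibria and limit cycles are r-attracting for every r.

**Lemma 4.** *Let K be r-attracting for a smooth vector field Y, and let Φ_ε = id + εY + O(ε²) be a smooth family of maps. For small ε > 0, Φ_ε has an r-attracting manifold K_ε, which tends to K in Cʳ. The restriction of Φ_ε to K_ε is isotopic to the identity.*

*Proof.* Euler's method converges together with its derivatives, so F = Φ_ε^{⌊1/ε⌋} tends in Cʳ to the time-one map of Y. Let K_ε be the manifold given by (A) for F. The set Φ_ε(K_ε) is compact, F-invariant and contained in 𝒰. Hence

$$K_\varepsilon=F(K_\varepsilon)\subset\Phi_\varepsilon(K_\varepsilon)\subset K_\varepsilon .$$

The rate conditions pass from F to Φ_ε. When K_ε is written as a graph over K, the restricted map is C¹-close to the identity, hence isotopic to it. ∎

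**Lemma 5.** *Consider a smooth family of equations*

$$\ddot u=F_0(u)+F_1(u)\dot u+F_2(u)\dot u^2 .$$

*At one parameter value suppose that F₀(u₀) = F₁(u₀) = 0, F₀′(u₀) < 0 and Θ′(u₀) > 0, where*

$$\Theta=e^{\int F_2}\,F_1/F_0 .$$

*Then at all nearby parameters for which the trace F₁ at the equilibrium is positive, there is a small hyperbolic attracting limit cycle. As the trace tends to zero, the cycle shrinks to the equilibrium and its period tends to 2π/√(−F₀′), evaluated there.*

*Proof.* Put e(u) = exp(−∫F₂) and p = e(u)u̇, and multiply the vector field by e(u). We obtain the Liénard equation u″ + fu′ + g = 0, with f = −eF₁ and g = −e²F₀. Thus f/g = Θ.

Let f_i and g_i be the Taylor coefficients at u₀. The first Lyapunov coefficient is a positive multiple of

$$f_1g_2-f_2g_1=-g_1^2\,\Theta'(u_0)<0 .$$

The supercritical Hopf theorem applies; see [GH, §3.4] for the theorem and the formula for the coefficient. ∎

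## 3. Return maps near a heteroclinic cycle

### 3.1 The systems

Let ξ ∈ ℝᵈ, x = ξ₁ and z ∈ ℝ. Choose matrices L and B such that both

$$L_\pm=L\pm B$$

generate bounded one-parameter groups. Put ℓ(ξ) = (Lξ)₁. Let q: ℝᵈ → ℝᵈ be homogeneous quadratic with q₁(ξ) = −xℓ(ξ). Its other components are arbitrary. Consider the quadratic system

$$
\begin{aligned}
\dot\xi&=z\xi+\varepsilon\big(L\xi+zB\xi+q(\xi)\big),\\
\dot z&=\tfrac12(1-z^2)-x-\tfrac\varepsilon2\big(z\ell(\xi)+(B\xi)_1\big).
\end{aligned}\tag{2}
$$

The axis ξ = 0 is invariant. For H = 1 − z² − x, direct differentiation gives

$$\dot H=-\big(z+\varepsilon\ell(\xi)\big)H ,\tag{3}$$

so the surface H = 0 is also invariant. It meets the axis at the equilibria (0,±1).

Let Σ = {z = 0, ż < 0} and Π = {w ∈ ℝᵈ : w₁ > 0}. Define

$$j_S(w)=\Big(\xi=(1-16e^{-S}w_1)\frac{w}{w_1},\ z=0\Big).$$

Near any compact subset of Π, this is a chart of Σ when S is large and ε is small. At j_S(w) we have H = 16e^{−S}w₁.

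For κ ∈ ℝ, define a vector field on Π by

$$Y(w)=-2(\log w_1)\,Lw+\kappa Bw+4g(w),\qquad g(w)=\frac{q(w)-\ell(w)w}{w_1}.\tag{4}$$

**Proposition 6.** *Fix κ and a compact set 𝒦 ⊂ Π. There are ε₀ > 0 and a smooth family of maps*

$$\Phi_\varepsilon=\mathrm{id}+\varepsilon Y+O(\varepsilon^2),\qquad|\varepsilon|<\varepsilon_0,$$

*defined near 𝒦, with the following property. Fix 0 < ε < ε₀, and suppose that*

$$S_k\to\infty,\qquad e^{\varepsilon S_kL_\pm}\to e^{\pm\varepsilon\kappa L_\pm/2}\quad\text{for both signs}.\tag{5}$$

*Then for large k the first-return map of Σ, written in the chart j_{S_k}, is defined near 𝒦. It converges to Φ_ε with all derivatives. The return times are 2S_k + O(1), and the orbit segments lie in a fixed bounded set.*

*If q₂,…,q_d depend smoothly on a parameter in a compact manifold, these statements include derivatives in that parameter.*

The order of limits matters: k tends to infinity while the vector field stays fixed.

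### 3.2 Half of a saddle passage

**Lemma 7.** *Let Λ₁ and Λ₂ generate bounded groups. Near the origin, and for |ε| ≤ 1, consider*

$$\dot a=\big(-I+\varepsilon\Lambda_1+f_1(a,b,\varepsilon)\big)a,\qquad \dot b=\big(I+\varepsilon\Lambda_2+f_2(a,b,\varepsilon)\big)b,$$

*where the f_i are smooth matrix functions vanishing at a = b = 0. There is η > 0 such that the following holds for |a₀| < η and all b₀.*

*Let (a,b) be the solution starting at (a₀, e^{−2N}b₀). Let (ā,b̄) start at (a₀,b₀) and solve the system with f_i(a,0,ε) in place of f_i(a,b,ε). Then, as N → ∞,*

$$\big(e^{(I-\varepsilon\Lambda_1)N}a(N),\ e^{(I-\varepsilon\Lambda_2)N}b(N)\big)\longrightarrow\lim_{t\to\infty}\big(e^{(I-\varepsilon\Lambda_1)t}\bar a(t),\ e^{-(I+\varepsilon\Lambda_2)t}\bar b(t)\big).$$

*Both limits are locally uniform with all derivatives in a₀, b₀, ε and any further smooth parameters of the f_i. For large N we have |a|+|b| ≤ C(|a₀| + e^{−N}|b₀|) on [0,N].*

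*Proof.* Put θ = e^{−2N} and substitute

$$a=e^{(-I+\varepsilon\Lambda_1)t}u,\qquad b=\theta e^{(I+\varepsilon\Lambda_2)t}v .$$

Then u̇ = G₁u and v̇ = G₂v, where G_i = e^{−εΛ_it} f_i e^{εΛ_it}. We have

$$|G_i|\le C\big(e^{-t}|u|+\theta e^{t}|v|\big).$$

As long as t ≤ N, |u| ≤ 2|a₀| and |v| ≤ 2|b₀|, the integral of |G_i| is at most 2C(η + e^{−N}|b₀|). This is less than log 2 for small η and large N. So these bounds on u and v hold throughout [0,N]. For θ = 0, which gives the equations for (ā,b̄), they hold on [0,∞).

On [0,N] we have θeᵗ ≤ e^{−t}. On the bounded region just found, every derivative of G_i of order j ≥ 0 in u, v and the parameters is therefore O((1+t)ʲe^{−t}). It differs from its value at θ = 0 by O((1+t)ʲθeᵗ).

The first bound is integrable on [0,∞), and the integral of the second over [0,N] tends to zero. Apply Gronwall's inequality to the equations and, successively, to their variational equations. The solution with θ = 0 converges with all derivatives as t → ∞. Its difference at time N from the solution with θ = e^{−2N} tends to zero with all derivatives. ∎

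### 3.3 Proof of Proposition 6

We work on a compact convex neighbourhood of 𝒦 in Π. Write S = S_k and N = S/2. Parametrize the plane z = 0 near the axis by

$$i_S(\hat w)=(\xi=16e^{-S}\hat w,\ z=0).$$

We first compute the transition from j_S to i_S past the equilibrium O = (0,−1).

Near O use the coordinates (ξ,H), with z = −√(1−x−H). By (2) and (3), the system has the form of Lemma 7 with a = ξ, b = H, Λ₁ = L₋ and Λ₂ = 0. The time-reversed system has that form with a = H, b = ξ, Λ₁ = 0 and Λ₂ = −L₋.

Introduce the magnified coordinates

$$(\xi^*,H^*)=\big(e^{(I-\varepsilon L_-)N}\xi,\ e^NH\big).$$

In these coordinates the vector field converges, with all derivatives on compact sets, to

$$\dot\xi^*=(-I+\varepsilon L_-)\xi^*,\qquad \dot H^*=H^*.\tag{6}$$

**Step 1: forward along the surface.** Let (ξ̄,z̄) be the solution on H = 0 starting at (w/w₁, 0), and put

$$h(t)=\exp\Big(-\int_0^t\big(\bar z+\varepsilon\ell(\bar\xi)\big)\Big).$$

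For ε = 0,

$$\bar\xi=\operatorname{sech}^2(t/2)\,w/w_1,\qquad \bar z=-\tanh(t/2),\qquad h=\cosh^2(t/2).\tag{7}$$

So for small ε and large S, the orbit of j_S(w) enters the neighbourhood of Lemma 7 after a fixed time. By (3), e^S H at that time converges with all derivatives. Lemma 7, applied to the remaining time, shows that

$$U=\lim_{t\to\infty}e^{(I-\varepsilon L_-)t}\bar\xi(t),\qquad V=\lim_{t\to\infty}e^{-t}h(t)$$

are smooth in (w,ε). It also shows that at time N the orbit of j_S(w) satisfies

$$(\xi^*,H^*)\to(U,\ 16w_1V)\tag{8}$$

with all derivatives. For ε = 0 we have U = 4w/w₁ and V = 1/4.

**Step 2: backward along the axis.** The orbit of the origin is z = tanh(t/2), with H = sech²(t/2). Along it, let

$$\dot\Psi=\big(zI+\varepsilon(L+zB)\big)\Psi,\qquad\Psi(0)=I,\qquad M=\lim_{t\to-\infty}e^{(I-\varepsilon L_-)t}\Psi(t).$$

The argument of Step 1 applies in reverse time. It shows that M is smooth in ε, and that at time −N the orbit of i_S(ŵ) satisfies

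$$\big(e^{(I+\varepsilon L_-)N}\xi,\ e^NH\big)\to(16M\hat w,\ 4).$$

For ε = 0 we have M = I/4. Put R = e^{−εκL₋/2}. By (5), e^{εSL₋} → R, so

$$(\xi^*,H^*)\to(16R^{-1}M\hat w,\ 4).\tag{9}$$

**Step 3: matching.** The flow (6) takes the limit point in (8) to that in (9) in time s exactly when

$$s=-\log(4w_1V),\qquad \hat w=D_\varepsilon^-(w):=(4M)^{-1}R\,e^{\varepsilon sL_-}\,(w_1VU).\tag{10}$$

Flowing the point in (9) for time −s defines a diffeomorphism from the space of pairs (ŵ,s) onto {H* > 0}. By the inverse function theorem, the exact matching equations therefore have a solution for large k, and it converges to (10) with all derivatives.

Thus the transition from j_S to i_S exists, takes time S + O(1), and converges to D_ε⁻. The orbit first follows (7), then stays near O, and finally follows the axis. In particular it stays in a fixed bounded set, and z < 0 between its endpoints.

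**Step 4: expansion in ε.** By (2),

$$\frac{d}{dt}\big(e^{-\varepsilon L_-t}h\bar\xi\big)=\varepsilon e^{-\varepsilon L_-t}h\,\big[(1+\bar z)B\bar\xi+q(\bar\xi)-\ell(\bar\xi)\bar\xi\big].$$

We have h = O(eᵗ), while ξ̄ and 1+z̄ are O(e^{−t}). So the right side is O(εe^{−t}), uniformly. Integrate over [0,∞), and use (7) and dominated convergence to find the first-order term. Put c = ∫₀^∞(1 − tanh(t/2))dt. Since ∫₀^∞ sech²(t/2)dt = 2,

$$w_1VU=w+\varepsilon\big(cBw+2g(w)\big)+O(\varepsilon^2).$$

On the axis, similarly,

$$\frac d{dt}\big(e^{-\varepsilon L_-t}H\Psi\big)=\varepsilon e^{-\varepsilon L_-t}(1+z)B\,H\Psi .$$

Here HΨ = I when ε = 0. Integrating over (−∞,0] gives 4M = I − εcB + O(ε²). Substituting in (10),

$$D_\varepsilon^-(w)=w+\varepsilon\big[(-\tfrac\kappa2-\log w_1)L_-w+2g(w)+2cBw\big]+O(\varepsilon^2).$$

**Step 5: the other equilibrium.** The substitution (t,z) ↦ (−t,−z) preserves the form of (2) and (5). It replaces (L,B,q,κ) by (−L,B,−q,−κ), and hence L₋ by −L₊. So the backward transition from j_S to i_S through z > 0 converges to

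$$D_\varepsilon^+(w)=w+\varepsilon\big[-(\tfrac\kappa2-\log w_1)L_+w-2g(w)+2cBw\big]+O(\varepsilon^2).$$

At i_S(ŵ) we have ż > 0, so this point is not in Σ. The first transition followed by the inverse of the second is therefore the first-return map of Σ. It converges to

$$\Phi_\varepsilon=(D^+_\varepsilon)^{-1}\circ D^-_\varepsilon .$$

The terms containing c cancel. Since L₊+L₋ = 2L and L₊−L₋ = 2B, the coefficient of ε is (4). Every step allows additional parameters in q. ∎

**Corollary 8.** *Suppose that Y has a 2r-attracting manifold K ⊂ Π, and that for each ε > 0 some sequence satisfies (5). Then for all small ε > 0, system (2) has infinitely many pairwise disjoint r-attracting manifolds diffeomorphic to K×S¹ in a bounded region.*

*Proof.* Apply Proposition 6 to a compact neighbourhood of K. For small ε, Lemma 4 gives a 2r-attracting manifold of Φ_ε. Fix such an ε.

By (A), for every large k the return map in the chart j_{S_k} has a nearby 2r-attracting manifold K_k, on which it is isotopic to the identity. The return times are 2S_k + O(1), so (B) gives an r-attracting manifold of the flow, diffeomorphic to K×S¹.

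This manifold meets Σ exactly in j_{S_k}(K_k). There H lies between two fixed positive multiples of e^{−S_k}. Along a subsequence these intervals are disjoint, and hence so are the manifolds. ∎

## 4. Proof of Theorem 1

System (1) is (2) with d = 2 and

$$L=\begin{pmatrix}0&-1\\3&0\end{pmatrix},\qquad B=\begin{pmatrix}1&0\\-1&-1\end{pmatrix},\qquad q=(xy,\ \mu x^2+\nu xy).$$

The matrices L₊ and L₋ have trace zero and determinants 1 and 3. Their eigenvalues are ±i and ±i√3.

Given κ and ε > 0, choose integers n_k → ∞ such that

$$\sqrt3\,(\varepsilon\kappa+2\pi n_k)\to0\pmod{2\pi}.$$

This is possible because √3 is irrational. Then S_k = κ/2 + 2πn_k/ε satisfies (5). By Corollary 8, it suffices to find one κ for which Y has a hyperbolic attracting limit cycle.

Use the coordinates σ = −2 log w₁ − 8 and u = w₂/w₁ on Π. From (4),

$$\frac{Y_1}{w_1}=\kappa-\sigma u,\qquad \frac{Y_2}{w_1}=3(\sigma+8)-\kappa(1+u)+4(\mu+\nu u+u^2).$$

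Thus Y becomes

$$\dot\sigma=2(\sigma u-\kappa),\qquad \dot u=\sigma A(u)+Q(u),\tag{11}$$

where

$$A=3+u^2,\qquad Q=24-\kappa+4\mu+(4\nu-2\kappa)u+4u^2 .$$

Eliminating σ = (u̇ − Q)/A gives the equation of Lemma 5, with

$$F_0=-2(uQ+\kappa A),\qquad F_1=10u+4\nu+\frac{F_0}{A},\qquad F_2=\frac{2u}{A}.$$

At (κ,μ,ν) = (6, 0, 5/2) we have Q = 18 − 2u + 4u², and

$$F_0=-4(u+1)(2u^2+9),\qquad \Theta=\frac{AF_1}{F_0}=1-\frac52\cdot\frac{u^2+3}{2u^2+9}.$$

At u₀ = −1 this gives

$$F_0=F_1=0,\qquad F_0'=-44,\qquad\Theta'=\frac{15}{121}>0 .$$

Also ∂_κF₀ = −2(3 − u − u²) = −6 there, so the equilibrium moves with du/dκ = −3/22. Its trace 10(u+1) is therefore positive for κ slightly less than 6. Lemma 5 gives the required limit cycle. ∎

*Remark.* For κ slightly greater than 6, the equilibrium of (11) is a hyperbolic sink. Since κ does not appear in (1), Corollary 8 shows that for small ε the same vector field also has infinitely many hyperbolic attracting periodic orbits.

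## 5. Proof of Theorem 2

For n = 3, take a rational ε in Theorem 1. For larger n we use the auxiliary class of systems

$$\dot\rho=-\rho v_1,\qquad \dot v=\rho e_1+Q(v),\qquad \rho>0,\quad v\in\mathbb R^{d-1}.\tag{12}$$

Here e₁ is the first basis vector and Q is any polynomial map of degree at most two. We first build a torus of codimension one in this class, and then approximate the class by the fields Y.

### 5.1 Raising the dimension without raising the degree

**Lemma 9.** *Let v ∈ ℝʲ. Let b(v) be affine, and let the scalar P(v) and the vector Q(v) be polynomials of degree at most two. Suppose that*

$$\dot E=E\Big[b+\frac{DP\cdot(Q+\frac12Ee_1)}{2P}\Big],\qquad \dot v=Ee_1+Q\tag{13}$$

*has a 4r-attracting torus K in the region {E > 0, 1/2 < P < 2}. Then some system of class (12) in dimension j+2 has an r-attracting torus diffeomorphic to K×S¹.*

*Proof.* For δ, Ω > 0 consider

$$\dot\rho=-\rho u,\qquad \dot u=\rho-\Omega^2P(v)+b(v)u,\qquad \dot v=Q(v)+(\delta\Omega)^{-2}u^2e_1 .$$

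This is of class (12), with (u,v) in the role of v. Substitute ρ = Ω²P(v)e^{δX} and u = δΩZ, and put

$$W(X)=\frac{e^{\delta X}-1-\delta X}{\delta^2}.$$

The system becomes

$$\dot X=-\Omega Z-\frac{\dot P}{\delta P},\qquad \dot Z=\Omega PW'(X)+bZ,\qquad \dot v=Q+Z^2e_1,$$

where Ṗ = DP·(Q + Z²e₁). The energy E = Z²/2 + PW(X) satisfies

$$\dot E=bZ^2+\dot P\,W-\delta^{-1}\dot P\,W' .$$

Fix δ and divide the field by Ω. The result is a smooth perturbation, of size 1/Ω, of the oscillator

$$X'=-Z,\qquad Z'=PW'(X),\qquad v'=0.$$

The function W is strictly convex and proper, with minimum at 0. So every orbit of the oscillator with E > 0 is periodic and crosses {X = 0, Z > 0} once per period. In the coordinates (E,v), the first-return map of the perturbed system to this section is id + Ω⁻¹G_δ + O(Ω⁻²), where

$$G_\delta=\oint\big(bZ^2+\dot PW-\delta^{-1}\dot PW',\ \ Q+Z^2e_1\big)\,dt .$$

The integral is taken over one period of the oscillator.

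The term containing δ⁻¹ vanishes. Indeed W′dt = dZ/P along the oscillator, and for fixed v the expression Ṗ is a function of Z alone. The remaining terms extend smoothly to δ = 0, where W = X²/2.

For δ = 0 the period is 2π/√P. Moreover Z² = 2E sin²φ and PW = E cos²φ, with φ rotating uniformly. The averages are

$$\langle Z^2\rangle=E,\qquad\langle PW\rangle=\frac E2,\qquad\langle Z^2PW\rangle=\frac{E^2}4 .$$

Hence G₀ is 2π/√P times the field (13).

On K the factor 2π/√P has max/min < 2, so by (B) the torus K is 2r-attracting for G₀. Choose δ small and apply (A). Then choose Ω large and apply Lemma 4. The return times still have max/min < 2, so (B) completes the proof. ∎

**Lemma 10.** *For every d ≥ 3 and r ≥ 1, some system (12) has an r-attracting (d−1)-torus.*

*Proof.* For d = 3, take j = 1 and

$$P=v^2,\qquad Q=v-1,\qquad b=-2-v+\lambda$$

in (13). Eliminating E = v̇ − Q gives the equation of Lemma 5, with

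$$F_0=-Qb-\frac{Q^2}{2v},\qquad F_1=b+1,\qquad F_2=\frac1{2v}.$$

For λ = 0 and v near −1,

$$F_0=\frac{(v^2-1)(2v+1)}{2v},\qquad F_1=-(v+1),\qquad\Theta=\frac{2|v|^{3/2}}{(v-1)(2v+1)} .$$

At v = −1 we get F₀ = F₁ = 0, F₀′ = −1 and Θ′ = 1. Since ∂_λF₀ = 2 there, the equilibrium lies at v = −1 + 2λ + O(λ²), and its trace is −λ + O(λ²).

For small λ < 0 there is therefore a hyperbolic attracting limit cycle near (E,v) = (2,−1). It is 4r-attracting for every r, and Lemma 9 gives the case d = 3.

For the inductive step take P = 1 and b = −v₁. Then (13) is exactly (12), with E = ρ. So Lemma 9 deduces the statement for (d+1, r) from the statement for (d, 4r). ∎

### 5.2 Infinitely many copies

Let d = n − 1 ≥ 3. In (2) take

$$Lw=(-w_2,w_1,0,\dots,0),\qquad B=0 .$$

Then (5) holds with κ = 0 and S_k = 2πk/ε.

In the coordinates σ = −2 log w₁ − 8 and u = (w₂,…,w_d)/w₁, the field (4) is

$$\dot\sigma=2\sigma u_1,\qquad \dot u=\sigma(e_1+u_1u)+\widetilde Q(u),$$

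where

$$\widetilde Q(u)=8e_1+4u_1u+4\,(q_2,\dots,q_d)(1,u).$$

The quadratic forms q₂,…,q_d are arbitrary. So Q̃ can be any polynomial map of degree at most two.

By Lemma 10, choose Q so that (12) has a 2r-attracting (d−1)-torus. For δ > 0 set

$$\widetilde Q(u)=-\tfrac{\delta^2}2\,Q(-2u/\delta),\qquad\sigma=-\tfrac{\delta^2}{2}\rho,\qquad u=-\tfrac\delta2v .$$

In the coordinates (ρ,v), the field Y/δ is

$$\dot\rho=-\rho v_1,\qquad \dot v=\rho e_1+Q(v)+\tfrac{\delta^2}4\rho v_1v .$$

For small δ, (A) shows that Y has a 2r-attracting (d−1)-torus. Fix δ. By (A) again, we may perturb q₂,…,q_d to have rational coefficients. Corollary 8, with a small rational ε, now gives infinitely many disjoint r-attracting d-tori in a bounded region of ℝ^{d+1}. ∎

## 6. Proof of Theorem 3

For γ > 0 let

$$\mathcal D_\gamma=\{\omega\in\mathbb R:\ |j\omega-i|\ge\gamma j^{-2}\text{ for all integers } j\ge1 \text{ and } i\}.$$

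These sets are closed, and their union has full measure. Write R_ω for the rotation by ω. We use two classical theorems on orientation-preserving circle diffeomorphisms.

**(C)** (Herman [H], Yoccoz [Y].) A Cʳ diffeomorphism, 4 ≤ r ≤ ∞, with rotation number in 𝒟_γ is C^{r−3}-conjugate to a rotation.

**(D)** (Local conjugacy theorem; [M], [H, Appendix].) There is an integer r₀ ≥ 1, and for each γ there is δ > 0, with the following property. If f has rotation number ω ∈ 𝒟_γ and ‖f − R_ω‖_{C^{r₀}} < δ, then h∘f = R_ω∘h for a C¹ diffeomorphism h with 0 < h′ ≤ 2.

**Step 1: cycles of different periods.** Fix κ = 6 in (11). At (μ,ν) = (0,5/2) and u = −1 we have ∂_μF₀ = 8. So the trace at the equilibrium has nonzero derivative in μ, and it vanishes along a smooth curve in the (μ,ν)-plane.

This curve is parametrized by the coordinate u of the equilibrium: ν = −5u/2, and μ is determined by F₀(u) = 0. Along it σ = 6/u, and the determinant of the linearization is

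$$-4u^2-2\sigma A=-4u^2-\frac{12(3+u^2)}{u}.$$

Its derivative at u = −1 is 32, so the Hopf frequency is not constant along the curve.

By Lemma 5, the period of the attracting cycle is not constant on the side of the curve where the trace is positive. Choose a segment J on that side whose endpoints give different periods.

**Step 2: convergent families of circle maps.** Identify J with [0,1] and parametrize it by (1 − cos 2πs)/2, with s ∈ ℝ/ℤ. Let Γ_s be the corresponding cycle and T_s its period. The torus Γ = ⋃ Γ_s×{s} is r-attracting for the extended field (Y, ṡ = 0), for every r, because tangent vectors grow at most linearly.

Take r = r₀ + 3. Apply Lemma 4 to the map (w,s) ↦ (Φ_{ε,s}(w), s). Then fix a small ε and apply Proposition 6 and (A). The sequence S_k of Section 4 does not depend on s.

Write the resulting invariant tori as graphs over Γ, in a tubular neighbourhood that preserves s. We obtain circle diffeomorphisms f_{k,s}(θ) that converge to f_{∞,s}(θ) in Cʳ, jointly in (θ,s). As in Corollary 8, after passing to a subsequence, the f_{k,s} are return maps on disjoint attracting tori of (1) in a bounded region.

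Let ω_k(s) and ω_∞(s) be the rotation numbers of the lifts near the identity. Taking θ to be time divided by T_s on Γ_s, we have

$$f_{\infty,s}(\theta)=\theta+\varepsilon/T_s+o(\varepsilon).$$

So ω_∞(0) ≠ ω_∞(1/2) for small ε. We may assume ω_∞(0) < ω_∞(1/2).

**Step 3: a uniform measure bound.** Choose γ and a Lebesgue density point ω₀ ∈ 𝒟_γ strictly between these two values. Let s₀ be the largest s ∈ [0,1/2] with ω_∞(s) = ω₀.

By (C), after one fixed C^{r₀} change of the circle coordinate we may assume f_{∞,s₀} = R_{ω₀}. Choose s₁ ∈ (s₀,1/2) so that, for large k and all s ∈ [s₀,s₁],

$$\|f_{k,s}-R_{\omega_0}\|_{C^{r_0}}<\delta/2 .$$

Then |ω_k(s) − ω₀| < δ/2 as well. So (D) applies at every point of the closed set

$$A_k=\{s\in[s_0,s_1]:\ \omega_k(s)\in\mathcal D_\gamma\}.$$

Let C bound |∂_s f_{k,s}| for all large k. Take s ∈ A_k, with conjugacy h from (D). For any s′, the map h∘f_{k,s′}∘h⁻¹ is uniformly within 2C|s−s′| of R_{ω_k(s)}. Hence

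$$|\omega_k(s')-\omega_k(s)|\le2C|s-s'| .$$

Thus ω_k is 2C-Lipschitz on A_k. It is also continuous on [s₀,s₁], so

$$2C\,|A_k|\ \ge\ \big|\mathcal D_\gamma\cap[\omega_k(s_0),\omega_k(s_1)]\big|\ \longrightarrow\ \big|\mathcal D_\gamma\cap[\omega_0,\omega_\infty(s_1)]\big| .$$

The limit is positive, because ω_∞(s₁) > ω₀ and ω₀ is a density point. By the reverse Fatou lemma, the set of s lying in infinitely many A_k has positive measure. Its image in J has positive length.

**Step 4: smoothness and linearization.** For s ∈ A_k, the return map on the k-th circle is C¹-conjugate to a rotation. The circle is therefore r-attracting for every r, so it and the corresponding torus are C^∞. By (C), the conjugacy is C^∞.

The rotation number is Diophantine, so Fourier series show that the return time is smoothly cohomologous to a constant. The flow on the torus is therefore C^∞-conjugate to an irrational linear flow. ∎
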